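\documentclass[a4paper,british]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{babel}
\usepackage{mathtools,amsmath,amsthm,amssymb,enumerate}
\usepackage{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{problem}[thm]{Problem}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\dive}{\operatorname{div}}
\renewcommand{\d}{\,\mathrm{d}}

\begin{document}

\title{Maximal $L_p$-Regularity for Non-Linear, Non-Autonomous Evolutionary Inclusions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove maximal $L_p$-regularity, $1<p<\infty$, for the inclusion $u'+A(t)u\ni f$ in a Hilbert space. The relations $A(t)$ are maximal monotone and satisfy one inequality for triples of points on their graphs. This sector condition holds for every convex subdifferential and every angle-bounded operator. It also holds for operators of $q$-Laplace type without a potential, with coefficients that are measurable in space and H\"older continuous of order greater than $1/2$ in time. Thus Brezis' theorem on gradient flows extends from $L_2$ to $L_p$, and the H\"older threshold in Lions' problem does not depend on linearity. We determine the admissible initial values. In the autonomous case we show that the sector condition is also necessary, if the estimate is to be uniform in the coefficient of the time derivative. For gradient flows we obtain explicit constants, of optimal order as $p\to\infty$. The examples include variational inequalities and non-linear eddy current equations on arbitrary open sets.
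\end{abstract}

\noindent\textbf{MSC2020}: 34G25, 47H05, 47J35, 35B65, 35K90

\noindent\textbf{Keywords}: Maximal regularity, Monotone operators, Gradient flows, Lions' problem, Evolutionary inclusions

\section{Introduction}

Suppose that an evolution problem in a Hilbert space $H$ is written as the sum of a temporal and a spatial part,
\[
u'+Au=f .
\]
Existence theory usually produces $u$ as a limit of solutions to regularised problems, and it leaves open whether $u'$ and $Au$ exist separately. If both are as integrable as $f$, one speaks of maximal regularity. When $-A$ generates an analytic semigroup, de Simon's theorem \cite{deSimon} gives this property in $L_p(0,T;H)$ for all $1<p<\infty$. For operators depending on time, the subject goes back to a question of Lions \cite[p.~68]{Lions}.

\begin{problem}\label{prob:Lions}
Let the operators $A(t)$ be associated with bounded coercive forms on a fixed space $V\hookrightarrow H$. How regular must the forms be in $t$ in order that $f\in L_2(0,T;H)$ and $u(0)=0$ imply $u'\in L_2(0,T;H)$?
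\end{problem}

On the H\"older scale the answer is known. Every exponent greater than $1/2$ suffices \cite{OS}, also in $L_p$ \cite{HO}. The exponent $1/2$ does not \cite{Fackler}, not even for scalar operators in divergence form, as Niebel \cite{Niebel} has recently shown; see also \cite{ADF,BMV}. Dier and Zacher \cite{DZ} and Auscher and Egert \cite{AE} derived positive results from estimates for half a time derivative. Trostorff and Waurick \cite{TW} turned this into a principle for linear evolutionary equations: a parabolic structure together with well-posedness in $L_2$ and $H^{1/2}$ yields maximal regularity. Their guiding question \cite[Problem 1.2]{TW} is which material laws lead to this property. Evolutionary equations have a non-linear counterpart in inclusions for maximal monotone relations \cite{Trostorff}, where the question takes the following form.

\begin{problem}\label{prob:nonlinear}
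Let $A(t)\subseteq H\times H$ be maximal monotone and let $M\in L(H)$ be selfadjoint and strictly positive. Under which conditions does
\[
Mu'+A(t)u\ni f,\qquad u(0)=u_0,
\]
have a solution with $u'\in L_p(0,T;H)$ for every $f\in L_p(0,T;H)$?
\end{problem}

The classical answer is Brezis' theorem \cite[Th\'eor\`eme 3.6]{Brezis} for $p=2$ and $A=\partial\varphi$ with $\varphi$ convex; see \cite{AH} for a recent account. It is proved by testing with $u'$, and this argument has three limitations. It needs $p=2$, and it needs a potential. Moreover, if $\varphi$ depends on $t$, it differentiates $\varphi$ in time and hence asks for a condition of bounded variation type \cite{AD,Kenmochi}. For variational inequalities with a coercive, possibly non-symmetric bilinear form, Savar\'e \cite{Savare} studied time regularity in $L_2$-based Sobolev and Besov spaces. The linear passage from $L_2$ to $L_p$ relies on a kernel representation and on duality, and neither is available here. We know of no general result for $p\neq2$, even for autonomous gradient flows.

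In this article we remove all three limitations. Our hypothesis is that the circulation of $A(t)$ around a triangle is dominated by the monotonicity products along its sides. The error allowed for the time dependence corresponds to slightly more than half a derivative. The condition is a symmetrised, non-autonomous form of the angle-boundedness of Brezis and Browder \cite{BB}, whose use for error estimates in evolution problems was shown in \cite{NSV}. There are three main results.
\begin{itemize}
\item Theorem \ref{thm:main} gives maximal $L_p$-regularity for all $1<p<\infty$ under this hypothesis, and it determines the admissible initial values.
\item Theorem \ref{thm:char} shows that for autonomous relations the hypothesis is \emph{equivalent} to maximal regularity with a constant independent of $M$. In this uniform sense, Problem \ref{prob:nonlinear} has a complete answer.
\item Theorem \ref{thm:gradient} gives $\|f-u'\|_p\le\sqrt{2(p-1)}\,\|f\|_p$ for every convex gradient flow starting at a minimiser and every $p>2$. The order $\sqrt p$ is optimal.
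\end{itemize}

The proof of Theorem \ref{thm:main} starts from the half-derivative idea of \cite{DZ,AE,TW}. Summing the monotonicity products along a solution over dyadic time steps gives a non-linear substitute for its $H^{1/2}$-norm. The same sum controls the circulation. A local version of this argument shows that the high frequencies of $u'$ are small where $f$ is small, while monotonicity bounds the low frequencies pointwise. A good-$\lambda$ inequality in the manner of Caffarelli and Peral \cite{CP} then covers $p>2$. For $p\le2$ we compare $u$ with a second solution, which is steered towards $u$ by a bounded feedback. This replaces the Calder\'on--Zygmund decomposition. It is akin to Lipschitz truncation \cite{AF} and to the use of obstacle problems for weak type bounds.

Section \ref{sec:framework} introduces the sector condition. Section \ref{sec:split} contains the local estimate, and Section \ref{sec:main} the main theorem. The converse and the gradient flow estimates are proved in Section \ref{sec:appl}. Differential operators are treated in Section \ref{sec:examples}.

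\section{The Framework}\label{sec:framework}

Let $H$ be a real Hilbert space with norm $|\cdot|$. A complex space is regarded as a real one. We write $\|\cdot\|_p$ for the $L_p$-norm in time. For $z=(x,y)$ and $z'=(x',y')$ in $H\times H$ we put
\[
[z,z']\coloneqq\langle y-y',x-x'\rangle,\qquad e(z)\coloneqq\langle y,x\rangle .
\]
A relation $A\subseteq H\times H$ is monotone if $[z,z']\ge0$ for all $z,z'\in A$. For maximal monotone $A$ and $s>0$, let $J_s\coloneqq(1+sA)^{-1}$ and $A_s\coloneqq(1-J_s)/s$. We use the following standard facts \cite[Chapter II]{Brezis}. The map $J_s$ is non-expansive, $A_s$ is monotone and $1/s$-Lipschitz, and $(J_sx,A_sx)\in A$. The function $s\mapsto|A_sx|$ is non-increasing, and $|A_sx|\le|y|$ if $(x,y)\in A$. Finally, the identity $J_sx=J_r(x+(r-s)A_sx)$ gives
\begin{equation}\label{eq:Js}
|J_sx-J_rx|\le|s-r|\,|A_sx| .
\end{equation}

Throughout, $\sigma\ge1$, and $\omega\colon[0,\infty)\to[0,\infty)$ is non-decreasing with
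\begin{equation}\label{eq:Dini}
K\coloneqq\int_0^\infty\frac{\omega(h)^2}{h^2}\d h<\infty .
\end{equation}
In particular, $\omega(h)^2\le Kh$. The model case is $\omega(h)=L\min\{h,T\}^\beta$ with $\beta>1/2$.

\begin{defn}
(a) A maximal monotone relation $A$ is \emph{$\sigma$-sectorial} if
\[
\langle y_1-y_2,x_3-x_2\rangle\le\sigma\big([z_1,z_2]+[z_2,z_3]+[z_1,z_3]\big)
\]
for all $z_i=(x_i,y_i)\in A$.

(b) A family of maximal monotone relations $A(t)$, indexed by an interval, is \emph{$(\sigma,\omega)$-sectorial} if $(0,0)\in A(t)$ for all $t$ and
\begin{equation}\label{eq:sector}
\langle y_1-y_2,x_3-x_2\rangle\le\sigma\sum_{i<j}[z_i,z_j]+\omega\big(\max_{i,j}|t_i-t_j|\big)^2\sum_{i=1}^3e(z_i)
\end{equation}
for all $t_1,t_2,t_3$ and $z_i=(x_i,y_i)\in A(t_i)$.
\end{defn}

\begin{rem}\label{rem:basic}
(a) For linear $A$, part (a) of the definition amounts to the usual sector condition $|\langle Ax,x'\rangle|^2\le C\langle Ax,x\rangle\langle Ax',x'\rangle$. It is invariant under translations of the graph. Hence, after a translation, a $\sigma$-sectorial relation is a constant $(\sigma,0)$-sectorial family.

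(b) Let $M\in L(H)$ be selfadjoint and strictly positive, and let $H_M$ be $H$ with the inner product $\langle M\cdot,\cdot\rangle$. The relation $M^{-1}A\coloneqq\{(x,M^{-1}y)\,;\,(x,y)\in A\}$ is maximal monotone in $H_M$, and all pairings in \eqref{eq:sector} are unchanged. So it suffices to study Problem \ref{prob:nonlinear} for $M=1$.

(c) A $(\sigma,\omega)$-sectorial family on $[0,T]$ remains so when it is extended by $A(0)$ to the left and by $A(T)$ to the right. Note also that $e\ge0$ on each $A(t)$.
\end{rem}

\begin{lem}\label{lem:subdiff}
Let $A$ be maximal monotone and angle-bounded, that is,
\[
\langle y_2-y_1,x_1-x_3\rangle\le\sigma[z_2,z_3]\qquad(z_1,z_2,z_3\in A).
\]
Then $A$ is $\sigma$-sectorial. The subdifferential of every proper, convex, lower semi-continuous function is $1$-sectorial.
\end{lem}

\begin{proof}
The first claim follows from $\langle y_1-y_2,x_3-x_2\rangle=[z_1,z_2]+\langle y_2-y_1,x_1-x_3\rangle$. For a subdifferential, adding three subgradient inequalities gives
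\[
\langle y_1,x_3-x_1\rangle+\langle y_3,x_2-x_3\rangle+\langle y_2,x_1-x_2\rangle\le0 .
\]
This is angle-boundedness with $\sigma=1$.
\end{proof}

\begin{lem}\label{lem:family}
Let $(A(t))_t$ be $(\sigma,\omega)$-sectorial.
\begin{enumerate}[(a)]
\item For $z_i\in A(t_i)$ we have $[z_1,z_2]\ge-\omega(|t_1-t_2|)^2\big(e(z_1)+e(z_2)\big)$.
\item For $s>0$ and $x\in H$,
\[
s|A_s(t_1)x-A_s(t_2)x|^2\le\omega(|t_1-t_2|)^2\,|x|\,\big(|A_s(t_1)x|+|A_s(t_2)x|\big).
\]
In particular, $A_s(t)x$ and $J_s(t)x$ are jointly continuous in $(t,x)$.
\item For each $\varepsilon>0$ the family $(A_\varepsilon(t))_t$ is $(\sigma,\omega)$-sectorial.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Take $t_3=t_2$ and $z_3=z_2$ in \eqref{eq:sector}.

(b) Apply (a) to $z_i=(J_s(t_i)x,A_s(t_i)x)$. Here $[z_1,z_2]=-s|y_1-y_2|^2$ and $|x_i|\le|x|$. For the continuity, use in addition $|y_i|\le|x|/s$.

(c) The graph of $A_\varepsilon(t)$ consists of the pairs $(x+\varepsilon y,y)$ with $(x,y)\in A(t)$. This substitution adds $\varepsilon\langle y_1-y_2,y_3-y_2\rangle$ to the left-hand side of \eqref{eq:sector}. It adds at least $\varepsilon\sum_{i<j}|y_i-y_j|^2$ to the right-hand side.
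\end{proof}

Given $f\in L_1(0,T;H)$, a \emph{solution} of $u'+A(t)u\ni f$ is a function $u\in W^1_1(0,T;H)$ with $(u(t),f(t)-u'(t))\in A(t)$ for almost every $t$. By monotonicity, solutions $u_1,u_2$ with right-hand sides $f_1,f_2$ satisfy
\begin{equation}\label{eq:contraction}
|u_1(t)-u_2(t)|\le|u_1(0)-u_2(0)|+\int_0^t|f_1-f_2| .
\end{equation}
We shall pass to limits by Minty's argument.

\begin{lem}\label{lem:closed}
Let $(A(t))_{t\in[0,T]}$ be $(\sigma,\omega)$-sectorial and $1<p<\infty$. Suppose that $x_n\to x$ in $L_{p'}(0,T;H)$, that $y_n\rightharpoonup y$ in $L_p(0,T;H)$, and that $(x_n(t),y_n(t))\in A(t)$ almost everywhere. Then $(x(t),y(t))\in A(t)$ almost everywhere.
\end{lem}

\begin{proof}
Put $a(t)\coloneqq J_1(t)(x(t)+y(t))$ and $b\coloneqq x+y-a$. These functions are measurable by Lemma \ref{lem:family}(b), and bounded on $S_N\coloneqq\{|x|+|y|\le N\}$. Since $(a(t),b(t))\in A(t)$,
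\[
0\le\int_{S_N}\langle y_n-b,x_n-a\rangle\to\int_{S_N}\langle y-b,x-a\rangle=-\int_{S_N}|x-a|^2 .
\]
Hence $x=a$ and $y=b$.
\end{proof}

\section{A local estimate for the time derivative}\label{sec:split}

This section concerns single curves and uses no existence theory. Let $(A(t))_{t\in\R}$ be $(\sigma,\omega)$-sectorial. Let $u\in W^1_{2,\mathrm{loc}}(\R;H)$ and $w\in L_{2,\mathrm{loc}}(\R;H)$ satisfy $(u(t),w(t))\in A(t)$ almost everywhere. We put
\[
g\coloneqq u',\qquad f\coloneqq g+w,\qquad e\coloneqq\langle w,u\rangle\ge0,\qquad F\coloneqq\big(|f|^2+Ke\big)^{1/2}.
\]
For $h>0$ we write $\delta_h\phi\coloneqq\phi(\cdot+h)-\phi$ and $g_h\coloneqq\delta_hu/h$. Thus $g_h(t)$ is the mean of $g$ over $[t,t+h]$. The monotonicity products along the curve satisfy
\begin{equation}\label{eq:Dh}
D_h\coloneqq\langle\delta_hw,\delta_hu\rangle=h\langle\delta_hf,g_h\rangle-\frac{h^2}{2}\big(|g_h|^2\big)' .
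\end{equation}

The next proposition splits $g$ into a small part and a bounded part. It is essential that the constant in front of $\|g\|^2$ in (b) does not depend on $\theta$.

\begin{prop}\label{prop:split}
Let $I$ be an interval of length $R$, let $0<\theta\le1/8$, and put $r\coloneqq\theta R$. Denote by $\|\cdot\|$ the $L_2$-norm over the concentric interval $3I$. Then, with an absolute constant $c$,
\begin{enumerate}[(a)]
\item $\displaystyle\int_I|g-g_r|^2\le c\sigma\big(\theta\|g\|^2+\theta^{-1}\|F\|^2\big)$,
\item $\displaystyle\sup_I|g_r|^2\le R^{-1}\big(3\|g\|^2+4\theta^{-2}\|F\|^2\big)$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) Choose a Lipschitz function $\eta$ with $1_I\le\eta\le1_{2I}$ and $|\eta'|\le2/R$. The translations below have total length at most $3r$, so only values on $3I$ occur. All implicit constants are absolute. We abbreviate
\[
Q\coloneqq\|f\|\|g\|+\|g\|^2,\qquad\Delta_h\coloneqq g_h(\cdot-h)-g_h,\qquad a_h\coloneqq\int\eta\langle w,g_h\rangle .
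\]

\emph{Step 1: the monotonicity products.} Let $h\le r$, and let $\zeta$ be $\eta$ or $\eta(\cdot-h)$. We multiply \eqref{eq:Dh} by $\zeta/h$ and move both the difference and the derivative to the other factor:
\begin{align}
\frac1h\int\zeta D_h&=\int\big\langle f,\zeta(\cdot-h)g_h(\cdot-h)-\zeta g_h\big\rangle+\frac h2\int\zeta'|g_h|^2\nonumber\\
&=\int\eta\langle f,\Delta_h\rangle+O\Big(\frac hRQ\Big).\label{eq:step1}
\end{align}

\emph{Step 2: the circulation.} Let $h\le r/2$. Since $2g_{2h}=g_h+g_h(\cdot+h)$ and $\|w\|\|g\|\le Q$,
\[
2(a_{2h}-a_h)=\int\eta(t)\big\langle w(t)-w(t+h),g_h(t+h)\big\rangle\d t+O\Big(\frac hRQ\Big).
\]
We apply \eqref{eq:sector} at the times $t$, $t+h$, $t+2h$. It bounds the inner product in the integrand by
\[
\frac\sigma h\big(D_h(t)+D_h(t+h)+D_{2h}(t)\big)+\frac{\omega(2h)^2}{h}\big(e(t)+e(t+h)+e(t+2h)\big).
\]
Using \eqref{eq:step1} for $h$ and for $2h$, we obtain
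\begin{equation}\label{eq:step2}
a_{2h}-a_h\le\sigma\int\eta\langle f,\Delta_h+\Delta_{2h}\rangle+\frac{3\omega(2h)^2}{2h}\int_{3I}e+O\Big(\sigma\frac hRQ\Big).
\end{equation}

\emph{Step 3: summation.} We add \eqref{eq:step2} for $h=r/2,\dots,r/2^m$. On $2I$, the function $\Delta_h$ arises from $1_{3I}g$ by a Fourier multiplier of modulus
\[
\frac{4\sin^2(h\tau/2)}{h|\tau|}\le\min\Big\{h|\tau|,\frac4{h|\tau|}\Big\}.
\]
The sum of these bounds over dyadic $h$ is bounded uniformly in $\tau$. So Plancherel's theorem gives $\|\sum_h(\Delta_h+\Delta_{2h})\|_{L_2(2I)}=O(\|g\|)$, uniformly in $m$. Next,
\[
\sum_h\frac{\omega(2h)^2}{h}\le4\sum_h\int_{2h}^{4h}\frac{\omega(s)^2}{s^2}\d s\le4K .
\]
Finally, $a_h\to\int\eta\langle w,g\rangle$ as $h\to0$. Letting $m\to\infty$ and inserting $w=f-g$, we arrive at
\begin{equation}\label{eq:step3}
\int\eta\langle g,g-g_r\rangle\le O(\sigma)\big(\|f\|\|g\|+\theta\|g\|^2\big)+6K\int_{3I}e .
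\end{equation}
Now $2\langle g,g-g_r\rangle=|g-g_r|^2+|g|^2-|g_r|^2$, and Jensen's inequality yields
\[
\int\eta|g_r|^2\le\int|g(t)|^2\,\frac1r\int_0^r\eta(t-s)\d s\d t\le\int\eta|g|^2+2\theta\|g\|^2 .
\]
Together with \eqref{eq:step3} and $2\|f\|\|g\|\le\theta\|g\|^2+\theta^{-1}\|f\|^2$, this proves (a).

(b) By \eqref{eq:Dh}, Lemma \ref{lem:family}(a) and $\omega(r)^2\le Kr$,
\[
\big(|g_r|^2\big)'\le\frac2r|\delta_rf||g_r|+\frac{2K}{r}\big(e+e(\cdot+r)\big).
\]
For $t\in I$ and $s\in2I$ to the left of $I$, it follows that
\[
|g_r(t)|^2\le|g_r(s)|^2+\frac4r\Big(\|f\|\|g\|+K\int_{3I}e\Big)\le|g_r(s)|^2+\frac1R\big(\|g\|^2+4\theta^{-2}\|F\|^2\big).
\]
These $s$ fill an interval of length $R/2$, on which the mean of $|g_r|^2$ is at most $2\|g\|^2/R$. Averaging in $s$ gives (b).
\end{proof}

\begin{thm}\label{thm:line}
Let $2<p<\infty$ and assume, in addition, that $u,u',w\in L_p(\R;H)$. Then
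\[
\|u'\|_p\le\kappa\big(\|f\|_p+K\|u\|_p\big),
\]
where $\kappa$ depends only on $p$ and $\sigma$.
\end{thm}

\begin{proof}
Let $\mathfrak M$ be the uncentred Hardy--Littlewood maximal operator on $\R$. Put $G\coloneqq\mathfrak M(|g|^2)$ and $\Phi\coloneqq\mathfrak M(F^2)$. Both functions belong to $L_{p/2}(\R)$. For $\lambda>0$, the open set $\{G>\lambda\}$ has finite measure, so it is a disjoint union of bounded open intervals.

Let $I$ be one of these intervals and let $R$ be its length. Since $G\le\lambda$ at the endpoints of $I$, the mean of $|g|^2$ is at most $\lambda$ over every interval that contains an endpoint. Consequently,
\[
\int_{3I}|g|^2\le3R\lambda\qquad\text{and}\qquad G\le\max\big\{\lambda,\mathfrak M(1_I|g|^2)\big\}\ \text{ on }I .
\]
Suppose that $\Phi\le\theta^2\lambda$ at some point of $I$, where $0<\theta\le1/8$. Then $\int_{3I}F^2\le3R\theta^2\lambda$, and Proposition \ref{prop:split} gives
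\[
\sup_I|g_r|^2\le21\lambda,\qquad\int_I|g-g_r|^2\le6c\sigma\theta\lambda R .
\]
Thus $1_I|g|^2\le42\lambda+2\cdot1_I|g-g_r|^2$. By the weak type $(1,1)$ of $\mathfrak M$, the set $I\cap\{G>43\lambda\}$ has measure at most $c'\sigma\theta R$, with an absolute constant $c'$. Summation over $I$ yields
\[
|\{G>43\lambda\}|\le c'\sigma\theta\,|\{G>\lambda\}|+|\{\Phi>\theta^2\lambda\}| .
\]
We integrate against $\lambda^{p/2-1}\d\lambda$ and choose $\theta$ with $c'\sigma\theta\le\frac12\,43^{-p/2}$. The first term on the right is then absorbed. By the maximal theorem, with $\kappa_1=\kappa_1(p,\sigma)$,
\[
\|g\|_p\le\kappa_1\|F\|_p\le\kappa_1\Big(\|f\|_p+\big(K\|u\|_p\big)^{1/2}\big(\|f\|_p+\|g\|_p\big)^{1/2}\Big).
\]
Young's inequality completes the proof.
\end{proof}

\section{Maximal regularity for evolutionary inclusions}\label{sec:main}

In short, the main theorem says:
\begin{center}
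\emph{If monotonicity controls circulation, then maximal regularity holds in every $L_p$, $1<p<\infty$.}
\end{center}
The initial values are measured by
\[
N_p(u_0)\coloneqq\Big(\int_0^T|A_s(0)u_0|^p\d s\Big)^{1/p}.
\]
Finiteness of this quantity defines one of the interpolation classes of D.~Br\'ezis \cite{DBrezis} for the relation $A(0)$.

\begin{thm}\label{thm:main}
Let $0<T<\infty$ and $1<p<\infty$, and let $(A(t))_{t\in[0,T]}$ be $(\sigma,\omega)$-sectorial. Let $f\in L_p(0,T;H)$ and $u_0\in H$. The problem
\[
u'+A(t)u\ni f,\qquad u(0)=u_0,
\]
has a solution $u\in W^1_p(0,T;H)$ if and only if $N_p(u_0)<\infty$. The solution is unique and satisfies
\[
\|u'\|_p+\|f-u'\|_p\le\kappa\big(\|f\|_p+N_p(u_0)+T^{-1/p'}|u_0|\big),
\]
where $\kappa$ depends only on $p$, $\sigma$ and $KT$.
\end{thm}

\begin{rem}
(a) The theorem assumes no compactness, growth, coercivity or continuity of the individual relations $A(t)$. In the autonomous case $K=0$, and $\kappa$ is independent of $T$.

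(b) Every $u_0\in\dom(A(0))$ is admissible. If $A(0)=\partial\varphi$, then $\frac12|A_s(0)u_0|^2$ is the negative $s$-derivative of the Moreau envelope of $\varphi$ at $u_0$. So $N_2(u_0)<\infty$ means $\varphi(u_0)<\infty$, and we recover Brezis' class of initial values.

(c) Condition \eqref{eq:Dini} cannot be relaxed to $\omega(h)=O(h^{1/2})$. By the proof of Theorem \ref{thm:div} below, the linear counterexamples in \cite{Fackler,Niebel} satisfy \eqref{eq:sector} with such a modulus.
\end{rem}

We need two preparations. The first transfers maximal regularity to smaller exponents and uses monotonicity only.

\begin{lem}\label{lem:down}
Let $B\colon[0,T]\times H\to H$ be continuous. Assume that the maps $B(t)$ are monotone and uniformly Lipschitz. Suppose that
\[
\|v'\|_4\le\kappa_4\|v'+B(\cdot)v\|_4\qquad\big(v\in W^1_4(0,T;H),\ v(0)=0\big).
\]
Let $1<p<4$ and $u\in W^1_p(0,T;H)$ with $u(0)=0$. Then $\|u'\|_p\le\kappa\|u'+B(\cdot)u\|_p$, where $\kappa$ depends only on $p$ and $\kappa_4$.
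\end{lem}

\begin{proof}
Let $f\coloneqq u'+B(\cdot)u$ and fix $\lambda,\delta>0$. Put $f_0\coloneqq1_{\{|f|\le\lambda\}}f$ and $f_1\coloneqq f-f_0$. We define $v$ by
\[
v'+B(t)v=f_0+\xi,\qquad\xi\coloneqq\lambda\,\frac{u-v}{\max\{|u-v|,\delta\}},\qquad v(0)=0 .
\]
This equation is globally Lipschitz in $v$, so it has a solution $v\in W^1_\infty(0,T;H)$. As $\xi$ is a non-negative multiple of $u-v$, monotonicity gives $|u-v|'\le|f_1|-|\xi|$ almost everywhere. Hence
\[
\|\xi\|_1\le\|f_1\|_1,\qquad\|\xi\|_\infty\le\lambda .
\]
On $E\coloneqq\{|u-v|\ge\delta\}$ we have $|\xi|=\lambda$. Therefore
\[
|E|\le\lambda^{-1}\|f_1\|_1,\qquad\|v'\|_4^4\le8\kappa_4^4\big(\|f_0\|_4^4+\lambda^3\|f_1\|_1\big).
\]
Given $h\in(0,T)$, choose $\delta=\lambda h/2$. If $t,t+h\notin E$, then $|\delta_hu(t)|/h\le|\delta_hv(t)|/h+\lambda$. By Chebyshev's inequality,
\[
\big|\{t\in(0,T-h)\,;\,|\delta_hu(t)|/h>2\lambda\}\big|\le2|E|+\lambda^{-4}\|v'\|_4^4 .
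\]
The above bounds for the right-hand side are independent of $h$. Letting $h\to0$, we conclude by Fatou's lemma that
\[
|\{|u'|>2\lambda\}|\le(2+8\kappa_4^4)\Big(\lambda^{-4}\int_{\{|f|\le\lambda\}}|f|^4+\lambda^{-1}\int_{\{|f|>\lambda\}}|f|\Big).
\]
Integration against $\lambda^{p-1}\d\lambda$ proves the claim.
\end{proof}

\begin{lem}\label{lem:Yosida}
Under the assumptions of Theorem \ref{thm:main}, let $\varepsilon>0$ and $u\in W^1_p(0,T;H)$ with $u(0)=0$. Then
\[
\|u'\|_p\le\kappa\|u'+A_\varepsilon(\cdot)u\|_p ,
\]
where $\kappa$ depends only on $p$, $\sigma$ and $KT$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:down} it suffices to treat $p>2$. The family $B\coloneqq A_\varepsilon$ is $(\sigma,\omega)$-sectorial by Lemma \ref{lem:family}(c). Replacing $B(t)$ by $TB(Tt)$ changes $K$ to $KT$, so we may assume $T=1$. Extend $B$ to $\R$ as in Remark \ref{rem:basic}(c). Extend $u$ by zero for $t<0$, and as the solution of $u'+B(1)u+u=0$ for $t>1$.

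Let $f\coloneqq u'+B(\cdot)u$ on $(0,1)$. By \eqref{eq:contraction}, $|u|\le\|f\|_p$ on $[0,1]$. For $t>1$ we have $|u(t)|\le\e^{1-t}|u(1)|$. Since $B(t)$ is uniformly Lipschitz and vanishes at $0$, the functions $u$, $u'$ and $B(\cdot)u$ belong to $L_p(\R;H)$. On the whole line,
\[
u'+B(\cdot)u=1_{(0,1)}f-1_{(1,\infty)}u\qquad\text{and}\qquad\|u\|_p\le2\|f\|_p .
\]
Now apply Theorem \ref{thm:line}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Uniqueness follows from \eqref{eq:contraction}.

\emph{Step 1: the case $u_0=0$.} First let $f$ be bounded. Let $u_\varepsilon$ solve $u_\varepsilon'+A_\varepsilon(t)u_\varepsilon=f$ with $u_\varepsilon(0)=0$, and put $w_\varepsilon\coloneqq f-u_\varepsilon'$. By Lemma \ref{lem:Yosida}, $(w_\varepsilon)_\varepsilon$ is bounded in $L_q(0,T;H)$ for every $q<\infty$. Since $(u_\varepsilon-\varepsilon w_\varepsilon,w_\varepsilon)\in A(t)$,
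\[
\tfrac12\big(|u_\varepsilon-u_\delta|^2\big)'\le-\langle w_\varepsilon-w_\delta,\varepsilon w_\varepsilon-\delta w_\delta\rangle\le(\varepsilon+\delta)|w_\varepsilon||w_\delta| .
\]
Thus $u_\varepsilon$ converges uniformly to some $u$ as $\varepsilon\to0$. Moreover, $w_\varepsilon\rightharpoonup f-u'$ in $L_p$ and $u_\varepsilon-\varepsilon w_\varepsilon\to u$ in $L_{p'}$. By Lemma \ref{lem:closed}, $u$ is a solution. It inherits the bound $\|u'\|_p\le\kappa\|f\|_p$.

For general $f$, choose bounded functions $f_n\to f$ in $L_p$. The corresponding solutions converge uniformly by \eqref{eq:contraction}, and their derivatives converge weakly in $L_p$. Lemma \ref{lem:closed} applies again.

\emph{Step 2: sufficiency of $N_p(u_0)<\infty$.} We convert the initial value into a right-hand side. Put $A(t)\coloneqq A(0)$ for $t<0$, and write $J_s$, $A_s$ for $J_s(0)$, $A_s(0)$. Define
\[
(\tilde u(t),\tilde w(t))\coloneqq\begin{cases}\big(J_T((2+t/T)u_0),\,A_T((2+t/T)u_0)\big),&-2T\le t\le-T,\\ \big(J_{-t}u_0,\,A_{-t}u_0\big),&-T\le t<0.\end{cases}
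\]
This curve lies in $A(0)$ and starts at $(0,0)$. On the first interval, $|\tilde u'|$ and $|\tilde w|$ are at most $|u_0|/T$. On the second, they are at most $|A_{-t}u_0|$, by \eqref{eq:Js}. In addition,
\[
|J_su_0-u_0|=s|A_su_0|\le\int_0^s|A_ru_0|\d r\to0\qquad(s\to0).
\]
Extend $f$ to $(-2T,0)$ by $\tilde u'+\tilde w$. On that interval its $L_p$-norm is at most $2N_p(u_0)+2T^{-1/p'}|u_0|$. Step 1 on $(-2T,T)$ gives a solution vanishing at $-2T$. By uniqueness it equals $\tilde u$ for $t<0$, and so it takes the value $u_0$ at $0$. The estimate follows.

\emph{Step 3: necessity.} Let $u\in W^1_p(0,T;H)$ be a solution and $w\coloneqq f-u'$. For almost every $s$,
\[
|A_s(s)u_0|\le|A_s(s)u(s)|+\frac{|u(s)-u_0|}{s}\le|w(s)|+\frac1s\int_0^s|u'| .
\]
By Hardy's inequality, the right-hand side belongs to $L_p(0,T)$. Put $\alpha\coloneqq|A_s(0)u_0|$ and $\beta\coloneqq|A_s(s)u_0|$. Lemma \ref{lem:family}(b) gives $(\alpha-\beta)^2\le K|u_0|(\alpha+\beta)$. If $\alpha>2\beta$, this implies $\alpha^2/4\le\frac32K|u_0|\alpha$. In any case $\alpha\le2\beta+6K|u_0|$, and hence $N_p(u_0)<\infty$.
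\end{proof}

\section{Applications}\label{sec:appl}

\subsection{Necessity of the sector condition}

A rotation in the plane is monotone but allows resonance. We show that this is the only obstruction to maximal regularity, provided that the coefficient $M$ may vary.

\begin{thm}\label{thm:char}
For a maximal monotone relation $A\subseteq H\times H$ the following are equivalent.
\begin{enumerate}[(i)]
\item $A$ is $\sigma$-sectorial for some $\sigma$.
\item For every $p\in(1,\infty)$ there is $\kappa$ with the following property. For all selfadjoint, strictly positive $M\in L(H)$, all $(x_0,y_0)\in A$, all $T>0$ and all $f\in L_p(0,T;H)$, the problem
\[
Mu'+Au\ni y_0+f,\qquad u(0)=x_0,
\]
has a solution in $W^1_p(0,T;H)$ with $\|M^{1/2}u'\|_p\le\kappa\|M^{-1/2}f\|_p$.
\item The property in (ii) holds for some $p\in(1,\infty)$.
\end{enumerate}
\end{thm}

\begin{proof}
(i)$\Rightarrow$(ii) follows from Theorem \ref{thm:main} with $K=0$ and Remark \ref{rem:basic}(a),(b). The implication (ii)$\Rightarrow$(iii) is trivial. Assume (iii). This property, with the same $\kappa$, is preserved when the graph of $A$ is translated or dilated in $H\times H$.

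Let $z_1,z_2,z_3\in A$ and $D\coloneqq\sum_{i<j}[z_i,z_j]$. We may assume $z_2=(0,0)$. Define $X,Y\colon\R^2\to H$ by $X\alpha\coloneqq\alpha_1x_1+\alpha_2x_3$ and $Y\alpha\coloneqq\alpha_1y_1+\alpha_2y_3$. Write
\[
X^*Y=S+\gamma R,
\]
where $S$ is symmetric, $R$ is a rotation by $\pm\pi/2$, and $\gamma\ge0$. Then $S_{11}=[z_1,z_2]$, $S_{22}=[z_2,z_3]$ and $2S_{12}=S_{11}+S_{22}-[z_1,z_3]$. Hence $\|S\|\le2D$ and $\langle y_1,x_3\rangle\le D+\gamma$. It suffices to exclude that $\gamma>0$ and $D\le\varepsilon\gamma$, for some small $\varepsilon>0$ depending only on $\kappa$. Suppose that these inequalities hold. After a dilation, $\gamma=1$.

\emph{Choice of $M$.} The matrix $W\coloneqq R+S$ is invertible. Put $Z\coloneqq YW^{-1}$, so that $X^*Z=Z^*X=1$, and define
\[
P\coloneqq XZ^*,\qquad M\coloneqq ZZ^*+(1-P)^*(1-P).
\]
Since $|v|\le\|X\||Z^*v|+|(1-P)v|$, the operator $M$ is strictly positive. Moreover, $MX=Z$. Thus $X^*MX=1$ and $M^{-1}Y=XW$. From now on we work in $H_M$ and identify $\R^2$ with its isometric image under $X$. The relation $B\coloneqq M^{-1}A$ contains $(\alpha,W\alpha)$ for the three vertices $\alpha$ of the triangle $\triangle$ spanned by $(0,0)$, $(1,0)$ and $(0,1)$.

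For any point $z$ and any convex combination $\bar z=\sum_i\theta_i\hat z_i$ we have
\[
[z,\bar z]=\sum_i\theta_i[z,\hat z_i]-\sum_{i<j}\theta_i\theta_j[\hat z_i,\hat z_j].
\]
Applied to these three points of $B$, this shows
\begin{equation}\label{eq:near}
\langle y-W\alpha,x-\alpha\rangle\ge-\varepsilon\qquad\big((x,y)\in B,\ \alpha\in\triangle\big).
\end{equation}

\emph{Resonance.} Let $b\coloneqq(1/3,1/3)$. By maximality there is $(x_0,y_0)\in B$ with $x_0+y_0=b+Wb$. By \eqref{eq:near}, $|x_0-b|=|y_0-Wb|\le\varepsilon^{1/2}$. Put $T\coloneqq\varepsilon^{-1/2}$ and, for $0\le t\le T$,
\[
\alpha(t)\coloneqq b+\frac{t}{5T}\,\e^{-tR}(1,0)\in\triangle,\qquad f\coloneqq\alpha'+W\alpha-y_0 .
\]
Then $|f|\le\varepsilon^{1/2}+1/(5T)+2\varepsilon/5\le2\varepsilon^{1/2}$. Let $u$ be the solution of $u'+Bu\ni y_0+f$ with $u(0)=x_0$ provided by (iii). From \eqref{eq:near} we get $(|u-\alpha|^2)'\le2\varepsilon$, and so $|u-\alpha|^2\le3\varepsilon^{1/2}$ on $[0,T]$.

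For $T/2\le t\le T-\pi$ we have $|\alpha(t+\pi)-\alpha(t)|\ge1/5$. If $\varepsilon$ is small, then $T\ge4\pi$ and $\int_t^{t+\pi}|u'|\ge1/10$ for these $t$. Integrating in $t$ and using (iii), we obtain
\[
\frac1{40\pi}\le\frac1T\int_0^T|u'|\le T^{-1/p}\|u'\|_p\le2\kappa\varepsilon^{1/2}.
\]
This is false for small $\varepsilon$.
\end{proof}

\subsection{Explicit constants for gradient flows}

For subdifferentials there is a shorter argument with better constants. It applies the chain rule to the Lipschitz envelopes of the potential and then integrates over levels.

\begin{thm}\label{thm:gradient}
Let $\varphi\colon H\to[0,\infty]$ be convex and lower semi-continuous with $\varphi(0)=0$. Let $f\in L_p(0,T;H)$, let $u$ solve $u'+\partial\varphi(u)\ni f$ with $u(0)=0$, and put $w\coloneqq f-u'$. Then
\[
\|w\|_p\le\frac{p}{2(p-1)}\|f\|_p\quad(1<p\le2),\qquad\|w\|_p\le\sqrt{2(p-1)}\,\|f\|_p\quad(2<p<\infty).
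\]
\end{thm}

\begin{proof}
The Yosida approximation of $\partial\varphi$ is the gradient of the Moreau envelope, which again satisfies the hypotheses. By Step 1 of the proof of Theorem \ref{thm:main} and weak lower semi-continuity, we may therefore assume that $f$ is bounded and that $\varphi$ has a Lipschitz gradient. Then $w=\nabla\varphi(u)$ is bounded. For $p=2$ the claim follows from $\int_0^T\langle w,u'\rangle=\varphi(u(T))\ge0$.

For $\lambda>0$ let
\[
\varphi^\lambda(x)\coloneqq\min_{y\in H}\big(\varphi(y)+\lambda|x-y|\big).
\]
This function is convex and $0\le\varphi^\lambda\le\varphi$. If $y$ is a minimiser, then $\varphi^\lambda(x+z)-\varphi^\lambda(x)\le\varphi(y+z)-\varphi(y)$ for all $z$. By convexity, $\varphi^\lambda$ is Fr\'echet differentiable at $x$ with gradient $\xi\coloneqq\nabla\varphi(y)$. If $|\nabla\varphi(x)|\le\lambda$, we may take $y=x$. Otherwise $y\ne x$ and $\xi=\lambda(x-y)/|x-y|$, so that monotonicity gives $\langle\nabla\varphi(x)-\xi,\xi\rangle\ge0$. Thus $w^\lambda\coloneqq\nabla\varphi^\lambda(u)$ satisfies
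\[
|w^\lambda|=\min\{|w|,\lambda\},\qquad\langle w^\lambda,w\rangle\ge|w^\lambda|^2,\qquad w^\lambda=w\ \text{ on }\{|w|\le\lambda\}.
\]
Both $\varphi^\lambda$ and $\varphi-\varphi^\lambda$ are non-negative and vanish at $0$. The chain rule yields
\begin{equation}\label{eq:chain}
\int_0^T\langle w^\lambda,f-w\rangle\ge0,\qquad\int_0^T\langle w-w^\lambda,f-w\rangle\ge0 .
\end{equation}

The first inequality implies $\int\min\{|w|,\lambda\}^2\le\int\min\{|w|,\lambda\}|f|$. For $1<p<2$, integration against $\lambda^{p-3}\d\lambda$ gives
\[
\frac{2}{p(2-p)}\int|w|^p\le\frac1{(p-1)(2-p)}\int|w|^{p-1}|f| .
\]
H\"older's inequality proves the first estimate.

For the second, put $q_\lambda\coloneqq\langle w-w^\lambda,w\rangle$. Since $|w^\lambda|\le\min\{|w|,\lambda\}$, we have $|w-w^\lambda|^2\le2q_\lambda$ and $q_\lambda\ge|w|(|w|-\lambda)_+$. By \eqref{eq:chain}, $\int q_\lambda\le\int_{\{|w|>\lambda\}}(2q_\lambda)^{1/2}|f|$. The Cauchy--Schwarz inequality now shows that
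\[
\int|w|(|w|-\lambda)_+\le\int q_\lambda\le2\int_{\{|w|>\lambda\}}|f|^2 .
\]
For $p>2$, integration against $\lambda^{p-3}\d\lambda$ gives
\[
\frac1{(p-1)(p-2)}\int|w|^p\le\frac2{p-2}\int|w|^{p-2}|f|^2 ,
\]
and we conclude by H\"older's inequality.
\end{proof}

\begin{rem}
(a) If $|f|\le1$, then $T^{-1}\int_0^T|w|^{2k}\le(4k)^k$ for all integers $k\ge1$. Summing the exponential series gives
\[
\frac1T\int_0^T\exp\Big(\frac{|w|^2}{8\e}\Big)\le2 .
\]

(b) The order $\sqrt p$ is optimal, already for linear flows. Take $H=\ell_2$, $T=1$ and $\varphi(x)=\frac12\sum_{k\ge1}4^kx_k^2$. Let the $k$-th component of $f$ be the indicator function of $(1-2\cdot4^{-k},1-4^{-k})$. These intervals are disjoint, so $|f|\le1$. On $[1-4^{-k},1]$ we have
\[
w_k(t)=4^k\int_0^t\e^{-4^k(t-s)}f_k(s)\d s\ge\e^{-2}.
\]
Hence $|w|\ge\e^{-2}\sqrt N$ on $[1-4^{-N},1]$. Choosing $N=\lfloor p\rfloor$ gives $\|w\|_p\ge\frac14\e^{-2}\sqrt{\lfloor p\rfloor}$. In particular, Theorem \ref{thm:main} fails for $p=\infty$.

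(c) Theorem \ref{thm:gradient} applies, for instance, to the total variation flow in $L_2$ and to the porous medium and Stefan equations in $H^{-1}$.
\end{rem}

\section{Examples}\label{sec:examples}

\subsection{Divergence form equations and variational inequalities}

Let $1<q<\infty$, let $\Omega$ be a $\sigma$-finite measure space, and let $G$ be a separable Hilbert space. Let
\[
C\colon\dom(C)\subseteq H\to L_q(\Omega;G)
\]
be linear, closed and densely defined. The space $V\coloneqq\dom(C)$ is reflexive in the graph norm. Let $a\colon[0,T]\times\Omega\times G\to G$ be measurable in the second variable, with $a(t,x,0)=0$. Assume that, for some $c,L>0$ and all arguments,
\begin{align}
(a(t,x,\xi)-a(t,x,\zeta))\cdot(\xi-\zeta)&\ge c(|\xi|+|\zeta|)^{q-2}|\xi-\zeta|^2,\label{eq:a1}\\
|a(t,x,\xi)-a(t,x,\zeta)|&\le L(|\xi|+|\zeta|)^{q-2}|\xi-\zeta|,\label{eq:a2}\\
|a(t,x,\xi)-a(s,x,\xi)|&\le\omega(|t-s|)|\xi|^{q-1}.\label{eq:a3}
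\end{align}
The right-hand sides are read as $0$ if $\xi=\zeta=0$. No potential is assumed. Define $\mathcal A(t)\colon V\to V'$ by
\[
\langle\mathcal A(t)u,v\rangle\coloneqq\int_\Omega a(t,\cdot,Cu)\cdot Cv .
\]
Finally, let $\psi\colon V\to[0,\infty]$ be convex and lower semi-continuous with $\psi(0)=0$. With $H\hookrightarrow V'$, put
\[
A(t)\coloneqq\{(u,w)\in V\times H\,;\,w-\mathcal A(t)u\in\partial\psi(u)\}.
\]

\begin{thm}\label{thm:div}
The family $(A(t))_{t\in[0,T]}$ is $(\sigma,L'\omega)$-sectorial, with $\sigma$ and $L'$ depending only on $q$, $c$ and $L$. Consequently, let $M\in L(H)$ be selfadjoint and strictly positive, $1<p<\infty$ and $f\in L_p(0,T;H)$. Then there is a unique $u\in W^1_p(0,T;H)$ with
\[
Mu'+\mathcal A(t)u+\partial\psi(u)\ni f,\qquad u(0)=0,
\]
and $\|u'\|_p\le\kappa\|f\|_p$, with $\kappa$ independent of $f$ and $\psi$.
\end{thm}

\begin{proof}
The map $u\mapsto u+\mathcal A(t)u$ from $V$ to $V'$ is monotone, continuous and coercive. Its sum with $\partial\psi$ is therefore maximal monotone and coercive, and hence onto \cite[Chapter 2]{Barbu}. So $A(t)$ is maximal monotone in $H$. It clearly contains $(0,0)$.

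Both sides of \eqref{eq:sector} are additive when $y_i$ is split into its two summands in $V'$. By the proof of Lemma \ref{lem:subdiff}, the part coming from $\partial\psi$ satisfies \eqref{eq:sector} for every $\sigma\ge1$ and every modulus. For the part coming from $\mathcal A$ we argue pointwise in $\Omega$. Let $\xi_i\in G$ and $\eta_i\coloneqq a(t_i,x,\xi_i)$, let $h\coloneqq\max|t_i-t_j|$, and put
\[
d_{ij}\coloneqq(|\xi_i|+|\xi_j|)^{q-2}|\xi_i-\xi_j|^2,\qquad E\coloneqq\omega(h)^2\sum_i\eta_i\cdot\xi_i .
\]
Implicit constants depend only on $q$, $c$ and $L$. By \eqref{eq:a1}, $c|\xi_i|^q\le\eta_i\cdot\xi_i$, and so
\begin{equation}\label{eq:timeerror}
\omega(h)|\xi_j|^{q-1}|\xi_i-\xi_j|\le\omega(h)(|\xi_i|+|\xi_j|)^{q/2}d_{ij}^{1/2}\lesssim(Ed_{ij})^{1/2}.
\end{equation}
From \eqref{eq:a1}, \eqref{eq:a3}, \eqref{eq:timeerror} and Young's inequality we get, with a constant $L_1$,
\begin{equation}\label{eq:dij}
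d_{ij}\le\frac2c(\eta_i-\eta_j)\cdot(\xi_i-\xi_j)+L_1E .
\end{equation}
Next we use a shifted Young inequality, as in \cite{DE}. The function $\phi(s)\coloneqq(|\xi_2|+s)^{q-2}s$ is increasing, so $\phi(s)s'\le\phi(s)s+\phi(s')s'$. Also, $|\xi_i|+|\xi_2|$ and $|\xi_2|+|\xi_i-\xi_2|$ agree up to a factor $2$. Thus
\[
(|\xi_1|+|\xi_2|)^{q-2}|\xi_1-\xi_2||\xi_3-\xi_2|\lesssim d_{12}+d_{23}.
\]
Together with \eqref{eq:a2}, \eqref{eq:a3} and \eqref{eq:timeerror}, this gives
\[
(\eta_1-\eta_2)\cdot(\xi_3-\xi_2)\lesssim d_{12}+d_{23}+d_{13}+E .
\]
We enlarge the constant if necessary, insert \eqref{eq:dij} and integrate over $\Omega$. This proves \eqref{eq:sector}. The remaining assertions follow from Theorem \ref{thm:main} and Remark \ref{rem:basic}(b).
\end{proof}

\begin{rem}
(a) Let $\Omega\subseteq\R^n$ be any open set, let $C$ be the gradient with Dirichlet or Neumann conditions, and let $\psi=0$. Then solutions of the system
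\[
\partial_tu-\dive a(t,x,\nabla u)=f,\qquad u(0)=0,
\]
satisfy $\partial_tu,\ \dive a(t,x,\nabla u)\in L_p(0,T;L_2(\Omega))$ whenever $f$ belongs to this space. It suffices that $a$ is measurable in $x$ and satisfies \eqref{eq:a3} with a H\"older exponent greater than $1/2$.

(b) If $\Omega$ is a single point, $q=2$ and $a$ is linear, we are in the setting of Problem \ref{prob:Lions}. Taking for $\psi$ the indicator of a closed convex set containing $0$, we obtain maximal $L_p$-regularity for parabolic variational inequalities with non-symmetric, time-dependent forms.
\end{rem}

\subsection{Maxwell's equations}

We close with a non-linear version of the eddy current example in \cite[Section 6.3]{TW}. Let $\Omega\subseteq\R^3$ be open and $H=L_2(\Omega)^3$. Let $C$ be the operator $\curl$ from $H$ to $L_q(\Omega)^3$ with maximal domain, and write $\curl_0\coloneqq C^*$. Let the permeability $\mu\in L(H)$ be selfadjoint and strictly positive. For the magnetic field $\mathbf H$ and the electric field $\mathbf E$, consider
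\[
\partial_t\mu\mathbf H+\curl_0\mathbf E=f,\qquad\mathbf E=a(t,x,\curl\mathbf H),\qquad\mathbf H(0)=0,
\]
where Ohm's law $a$ satisfies \eqref{eq:a1}--\eqref{eq:a3}. This includes the power law $a(t,x,j)=\varrho(t,x)|j|^{q-2}j$ used for superconductors. For $q=2$ it includes non-symmetric resistivities, such as those caused by the Hall effect. For every $1<p<\infty$ and $f\in L_p(0,T;H)$, Theorem \ref{thm:div} gives
\[
\mathbf H\in W^1_p(0,T;H),\qquad\curl_0\mathbf E\in L_p(0,T;H).
\]
The boundary of $\Omega$ is arbitrary. A critical current constraint $|\curl\mathbf H|\le j_c$ can be added through $\psi$, and the regularity of $\mathbf H$ persists.

\section{Conclusion}

A single inequality for triples of points on a graph yields maximal $L_p$-regularity for monotone evolution problems. It covers gradient flows and sectorial forms alike, and it allows time dependence of every H\"older order above $1/2$. For autonomous relations it is necessary once uniformity in the coefficient of the time derivative is required. Linearity enters the proof only through Plancherel's theorem for difference quotients of the solution.

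Our assumption on the time dependence is a modulus of continuity. In the linear $L_2$-case it does not contain the Sobolev and BMO conditions of \cite{DZ,AE}, nor the coefficients acting non-locally in time that are allowed in \cite{TW}. We leave open whether those conditions have non-linear $L_p$-counterparts. We also do not know whether the constant in Theorem \ref{thm:gradient} has the optimal order as $p\to1$.

\end{document}
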